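\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\newtheorem{ass}[theorem]{General Assumption}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\T}{^{\sf T}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Pib}{\overline{\Pi}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dist}{\operatorname{dist}}

\title{The Sphere-Covering Bound for Convolutional Codes:\\[.7ex] The Time-Invariant Case}
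\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
It will be shown that the covering radius of time-invariant convolutional codes of any fixed length and dimension approaches the sphere-covering bound as the degree~$\delta$ grows.
For every sufficiently large fixed length, the smallest average distance to such a code exceeds the bound by $(C+o(1))/\delta^2$ with an explicit constant~$C$, which nonlinear and time-varying trellis codes cannot improve.
The proof of this formula rests on the MacWilliams Identity for weight adjacency matrices.

\section{Introduction}\label{S-Intro}

When a code is used as a quantizer, its worst-case and mean distortion are the largest and the average distance of a word from the code.
Both are limited by the sphere-covering bound.
Linear block codes are known to attain this bound asymptotically, see~\cite{Co83}.

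In practice one prefers convolutional codes, because the Viterbi algorithm finds a closest codeword at a cost proportional to the number~$N$ of states \cite{MF90,FJF11}.
Their covering properties are less well understood.
Viterbi and Omura~\cite{VO74} showed that the mean distortion of trellis codes tends to the optimum.
Their codes are nonlinear and time-varying, and at a fixed rate their estimate leaves an excess of order $1/\ln N$, up to a factor $\ln\ln N$.
Time-invariant nonlinear trellis codes are treated in \cite{Gr77,MGL10}.
The covering radius of convolutional codes was studied by Calderbank, Fishburn, and Rabinovich~\cite{CFR95}, who gave methods for evaluating individual codes, and by Bocharova and Kudryashov~\cite{BK94}, who gave a random coding bound.
Good time-invariant codes of small degree have been found by computer search~\cite{KY08}.
To our knowledge two questions have remained open.
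Does the covering radius of time-invariant linear codes of a fixed length~$n$ and dimension~$k$ approach the sphere-covering bound?
And how close to the bound can such a code of degree~$\delta$ come?

In this paper we will answer the first question affirmatively for all~$n$ and~$k$ and all finite fields.
We will answer the second one for the average distance, provided that~$n$ exceeds a threshold that does not depend on~$\delta$.
For binary codes of rate~$1/2$ and such a length, the optimum per symbol is $0.1100\ldots+(2.10\ldots+o(1))/\delta^2$.
For periodically time-varying codes we will obtain the same formula for all~$n$ and~$k$, and even for the covering radius.

The difficulty is that the second-order term is decided on time intervals longer than~$\delta^2$, whereas a time-invariant code has only $O(\delta)$ coefficients.
Averaging over the code therefore does not reach far enough.
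We will use instead the idea of Gluesing-Luerssen and Schneider~\cite{GS09}: once the weight enumerator is refined to a matrix indexed by pairs of states, duality becomes conjugation with the Fourier matrix of the state space.
This singles out two vectors, the zero state of the code and the zero state of its dual.
We will show on intervals of length $O(\delta)$ that everything except these two vectors is negligible.
Multiplying the matrices then covers intervals of any length.

Some further ingredients have a history of their own.
Corrections of the form $\pi^2/\ln^2N$ were predicted for fronts with a cutoff by Brunet and Derrida~\cite{BD97}.
The corresponding results for branching random walks were proved in \cite{BG10,GHS11} by confining a walk to a strip, and we borrow that device.
Long branches were used by Zigangirov~\cite{Zi86} to make up for time-invariance in the context of the free distance.

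The paper is organized as follows.
Section~\ref{S-Prelim} contains the definitions and a distribution on error words.
In Section~\ref{S-WAM} we will present the MacWilliams Identity in the form we need and state our results.
The two theorems on time-invariant codes will be proved in Sections~\ref{S-Cover} and~\ref{S-Second}.
Section~\ref{S-Vary} deals with time-varying codes and contains the lower bound.
One computation is deferred to the appendix.

Throughout, $\F=\F_q$, vectors are rows, $\wt$ is the Hamming weight, and~$\chi$ is a nontrivial additive character of~$\F$.
A {\em word of length\/}~$t$ is a sequence $c=(c_0,\ldots,c_{t-1})$ of vectors in~$\F^n$.
We identify it with $\sum c_iD^i\in\F[D]^n$.

\section{Preliminaries}\label{S-Prelim}

The following data will be fixed.

\begin{ass}\label{A-data}
Let $0<k<n$, $r:=n-k$, and $R:=k/n$.
Let $d:\F\to[0,\infty)$ vanish exactly at~$0$, and extend~$d$ additively to words.
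Let~$p$ be the distribution on~$\F$ proportional to $e^{-\lambda d(a)}$, where $\lambda>0$ is chosen such that~$p$ has entropy $(1-R)\ln q$.
Denote by~$\Delta$ and~$\sigma^2$ the mean and the variance of~$d$ under~$p$, and put
\[
  \xi(a):=\lambda(d(a)-\Delta),\qquad V:=\lambda^2\sigma^2,\qquad \Gamma:=\frac{\pi^2V}{2\lambda}=\frac{\pi^2\lambda\sigma^2}{2}.
\]
\end{ass}

We extend~$\xi$ additively and~$p$ multiplicatively to words. Then
\begin{equation}\label{e-p}
   p(w)=q^{-rt}e^{-\xi(w)}\text{ for all words $w$ of length }t.
\end{equation}

\begin{definition}
A {\em trellis code with $N$ states\/} consists of a set~$\cS$ of size~$N$, an initial state, and for each time $t\geq0$ a map $\cS\times\F^k\to\cS\times\F^n$ that sends state and input to next state and output.
It is {\em linear\/} if these maps are linear and the initial state is zero.
Let~$\cC_T$ be the set of output words of length~$T$, and put $\dist(x,\cC_T):=\min_{c\in\cC_T}d(x-c)$.
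The normalized {\em covering radius\/} and {\em average distance\/} are
\[
  \rho(\cC):=\limsup_{T\to\infty}\frac{\max_x\dist(x,\cC_T)}{nT},\qquad
  \bar\rho(\cC):=\limsup_{T\to\infty}\frac{\E_x\dist(x,\cC_T)}{nT},
\]
where~$x$ is uniform on the words of length~$T$.
\end{definition}

The sphere-covering bound reads $\rho\geq\bar\rho\geq\Delta$.

An {\em $(n,k,\delta)$ code\/} is a time-invariant convolutional code.
Thus it is the row module of a matrix $G\in\F[D]^{k\times n}$ that has a polynomial right inverse and whose $k$-minors have maximal degree~$\delta$.
One can choose~$G$ with row degrees summing to~$\delta$, and its controller canonical form is then a linear trellis code with~$q^\delta$ states.
The dual code also has degree~$\delta$. For these facts see~\cite{McE98}.
Consequently, if $H=\sum_{i=0}^mH_iD^i\in\F[D]^{r\times n}$ has rank~$r$, then
\[
   \cC(H):=\{c\in\F[D]^n\mid cH\T=0\}
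\]
is an $(n,k,\delta)$ code with $\delta\leq rm$.

Our error words will be chosen such that the partial sums of~$\xi$ stay in a slightly tilted strip of width~$L$.
A {\em type\/} is the set of all words of length~$\ell$ in which each element of~$\F$ occurs a prescribed number of times.
We call a type~$\tau$ {\em tame\/} if $p(\tau)\geq\exp(-L^{1/3})$ and $|\xi|\leq L^{1/3}$ on~$\tau$.
The next result is proved in the appendix.

\begin{proposition}\label{P-noise}
Fix $\eta\in(0,1)$. Let~$L$ be large, $1\leq\ell=O(\sqrt L)$, and $\varepsilon:=(1+\eta)\pi^2V/(2L^2)$.
For a word~$w$ of length~$\ell$ write $h^w:=h+\xi(w)-n\ell\varepsilon$.
For each $h\in(0,L)$ there exist a mixture~$Q_h$ of uniform distributions on tame types and a number $\varphi(h)\in[e^h,L^2e^h]$ such that
\[
   h^w\in(0,L)\ \text{ and }\ q^{r\ell}Q_h(w)\varphi(h^w)\leq\varphi(h)\quad\text{whenever }Q_h(w)>0.
\]
\end{proposition}

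Starting from a {\em height\/}~$h$, draw a word according to~$Q_h$, update the height, and repeat.
We call the concatenation a {\em noise word\/} and its pieces of length~$\ell$ {\em cells}.
A noise word~$w$ of length~$t$ that leads from height~$h$ to height~$h'$ satisfies
\begin{align}
   q^{rt}\Pr(w)\,\varphi(h')&\leq\varphi(h),\quad\text{hence }\Pr(w)\leq L^2e^Lq^{-rt},\label{e-prob}\\
   d(w)&\leq nt\big(\Delta+(1+\eta)\Gamma L^{-2}\big)+L/\lambda.\label{e-dist}
\end{align}

\section{The Weight Adjacency Matrix of a Parity Check Matrix}\label{S-WAM}

Let $H=\sum_{i=0}^mH_iD^i$ be as above. Until the end of Section~\ref{S-Second} we put $N:=q^{rm}$.
A {\em state\/} is a vector $X\in\F[D]^r$ of degree less than~$m$, also regarded as an element of $(\F^r)^m$.
A word~$c$ of length~$t$ is a {\em path from~$X$ to~$X'$\/} if
\[
    X+cH\T=D^tX'.
\]
A path passes through a unique state at each intermediate time.
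From time~$m$ on, this state is a linear function of the preceding~$m$ vectors of~$c$.

On the dual side, a sequence $y\in(\F^r)^{t+m}$ produces the word $v(y)$ of length~$t$ with $v_j:=\sum_{i=0}^my_{j+i}H_i$.
Its state at time~$j$ is $(y_j,\ldots,y_{j+m-1})$.

\begin{definition}
For a complex function~$F$ on the words of length~$t$ define the $N\times N$ matrices
\[
  \Lambda[F]_{X,X'}:=q^{rt}\sum_{c\text{ from }X\text{ to }X'}F(c),\qquad
  \widehat\Lambda[F]_{Y,Y'}:=\sum_{y\text{ from }Y\text{ to }Y'}F(v(y)).
\]
\end{definition}

For $t=1$ and $F(c)=W^{\wt(c)}$ these are, up to scaling, the weight adjacency matrices of the two trellises.
Concatenation of words gives $\Lambda[F\otimes F']=\Lambda[F]\Lambda[F']$, and likewise for~$\widehat\Lambda$.
Put $\widehat F(v):=\sum_cF(c)\chi(\langle c,v\rangle)$ and $\cH:=N^{-1/2}\big(\chi(\langle X,Y\rangle)\big)_{X,Y}$.
The following is the MacWilliams Identity of~\cite{GS09}, written for mutually transposed realizations and arbitrary weight functions; see also~\cite{Fo11}.

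\begin{proposition}\label{P-MacW}
$\Lambda[F]=\cH\,\widehat\Lambda[\widehat F]\,\cH^{-1}$.
\end{proposition}
\begin{proof}
The indicator of $X+cH\T=D^tX'$ is the average of $\chi(\langle y,X+cH\T-D^tX'\rangle)$ over all $q^{rt}N$ sequences~$y$.
If~$y$ leads from~$Y$ to~$Y'$, the argument of~$\chi$ equals $\langle X,Y\rangle+\langle c,v(y)\rangle-\langle X',Y'\rangle$.
\end{proof}

\begin{corollary}\label{C-rows}
Let~$F$ be the law of the difference of two independent, identically distributed words.
Then the largest row sum and the largest column sum of $\Lambda[F]$ occur at the zero state.
\end{corollary}
\begin{proof}
Row~$X$ sums to $\sum_Y\chi(\langle X,Y\rangle)\widehat\Lambda[\widehat F]_{Y,0}$, and $\widehat F\geq0$. Columns are treated alike.
\end{proof}

We will choose~$H$ at random and use the following elementary facts.

\begin{remark}\label{R-random}
Let $H_0,\ldots,H_m$ be independent and uniform.
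The {\em windows\/} of a sequence $(a_0,a_1,\ldots)$ of vectors are $\bar a_j:=(a_j,\ldots,a_{j+m})$.
\begin{enumerate}
\item[(i)] The coefficient of $D^{j+m}$ in $cH\T$ is the image of~$\bar c_j$ under a uniformly random linear map that does not depend on~$j$. The same holds for~$v_j$ and~$\bar y_j$. Hence linearly independent windows have independent uniform images.
\item[(ii)] We say that a sequence has {\em order\/}~$j$ if~$\bar a_j$ is the first window in the span of its predecessors. Then $(a_0,\ldots,a_{j+m})$ obeys a linear recurrence, and so it is determined by $a_0,\ldots,a_{j-1}$ and~$j$ scalars. Order~$0$ means $\bar a_0=0$.
\item[(iii)] Let~$c_t$, $t<m$, be the first nonzero vector of~$c$. Given~$H_0$ and~$H_m$, the probability of $cH\T\equiv0\bmod D^m$ is $q^{-r(m-t-1)}$ if $c_tH_0\T=0$, and zero otherwise. Indeed, the coefficient of $D^{t+i}$ is $c_tH_i\T$ plus terms in $H_0,\ldots,H_{i-1}$.
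\end{enumerate}
\end{remark}

We can now state our results. The data are as in General Assumption~\ref{A-data}.

\begin{theorem}\label{T-cover}
Fix any~$n$ and~$k$. Let~$H$ be uniform subject to~$H_0$ and~$H_m$ having rank~$r$.
With probability tending to~$1$ as $m\to\infty$,
\[
    \Delta\leq\rho(\cC(H))\leq\Delta+O(m^{-2/3}).
\]
\end{theorem}

\begin{theorem}\label{T-second}
There exists $n_0=n_0(\F,d,R)$ such that for every fixed $n\geq n_0$ with $k=Rn$ an integer, and for $\delta\to\infty$,
\[
   \min\{\bar\rho(\cC)\mid\cC\text{ is an $(n,k,\delta')$ code},\ \delta'\leq\delta\}
   =\Delta+\frac{\Gamma+o(1)}{(\delta\ln q)^2}.
\]
\end{theorem}

\begin{theorem}\label{T-vary}
Fix any~$n$ and~$k$, and let $N\to\infty$.
\begin{enumerate}
\item[(a)] Every trellis code with at most~$N$ states has $\bar\rho\geq\Delta+(\Gamma-o(1))/\ln^2N$.
\item[(b)] Some periodic linear trellis code with at most~$N$ states has $\rho\leq\Delta+(\Gamma+o(1))/\ln^2N$.
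\end{enumerate}
\end{theorem}

\begin{exa}
For $q=2$ and the Hamming weight, $\Delta<1/2$ has binary entropy $1-R$, and $\Gamma=\frac{\pi^2}{2}\Delta(1-\Delta)\ln\frac{1-\Delta}{\Delta}$.
For $R=1/2$ this gives $\Delta\approx0.1100$ and $\Gamma/\ln^22\approx2.10$.
\end{exa}

\section{Proof of Theorem~\ref{T-cover}}\label{S-Cover}

For a word~$w$ of length~$m$ write $wH\T=\alpha(w)+D^m\alpha'(w)$ with states $\alpha(w)$ and $\alpha'(w)$.
We will find a random word of small weight for which each of these two states is almost uniform.
This property survives every translation, and that is why it will give a worst-case bound.

Put $L:=m^{1/3}$, $\ell:=1$, $\eta:=1/2$, and $s:=\lceil3L\rceil$.
Let~$w$ consist of three independent parts: $s$ uniform vectors, a noise word of length $m-2s$ started at height~$1$, and~$s$ more uniform vectors.
By~\eqref{e-dist} we always have
\begin{equation}\label{e-dw}
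   d(w)\leq nm\big(\Delta+O(m^{-2/3})\big).
\end{equation}
Let~$\cR$ be the space of states reachable from~$0$ by paths of length~$rm$.

\begin{proposition}\label{P-uniform}
With probability tending to~$1$, the matrix~$H$ has the following properties.
\begin{enumerate}
\item[(a)] Both $\alpha(w)$ and $\alpha'(w)$ are within total variation distance $e^{-L/4}$ of uniform.
\item[(b)] $|\cR|\geq N/m^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let~$w'$ be an independent copy of~$w$, and put $c:=w-w'$.
For $t<s$, the probability that~$c_t$ is the first nonzero vector of~$c$ and satisfies $c_tH_0\T=0$ is $(q^k-1)q^{-n(t+1)}$.
For $s\leq t\leq m$, \eqref{e-prob} gives
\[
  \Pr[c_0=\ldots=c_{t-1}=0]\leq q^{-rt-ks}L^2e^L\leq q^{-rt}L^2e^{-L}.
\]
By Remark~\ref{R-random}(iii), the mean over~$H$ of $N\Pr[\alpha(w)=\alpha(w')]$ is therefore at most
\[
   \sum_{t\geq0}(q^k-1)q^{-k(t+1)}+(m+1)q^rL^2e^{-L}=1+(m+1)q^rL^2e^{-L}.
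\]
By Cauchy--Schwarz, $N\Pr[\alpha(w)=\alpha(w')]-1$ is at least the square of the total variation distance.
Markov's inequality gives the claim for~$\alpha$, and reversing time gives it for~$\alpha'$.

(b) Let~$K$ be the number of $y\in(\F^r)^{rm+m}$ with $v(y)=0$.
This is the index of the image of $c\mapsto cH\T$ on words of length~$rm$. Hence $N/|\cR|\leq K$.
If~$H_m$ has rank~$r$, each such~$y$ is determined by its first~$m$ vectors, and so only $y=0$ has order~$0$.
Consider the unconditioned ensemble.
By Remark~\ref{R-random}(i) and~(ii), the sequences of order~$j$, where $1\leq j<rm$, contribute at most $q^{(r+1)j}q^{-nj}\leq1$ to $\E[K;\,\operatorname{rank}H_m=r]$.
Those whose~$rm$ windows are independent contribute at most $q^{r(rm+m)-nrm}\leq1$.
The event that~$H_0$ and~$H_m$ have rank~$r$ has probability at least~$1/4$.
So the conditional mean of~$K$ is $O(m)$, and Markov's inequality applies.
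\end{proof}

Fix such an~$H$, and let $x=(x^1,\ldots,x^m)$ be any word made of~$m$ pieces of length~$m$.
Let $w^1,\ldots,w^m$ each have the law of~$w$, and put $c^j:=x^j-w^j$.
Then~$c^j$ is a path from $-\alpha(c^j)$ to $\alpha'(c^j)$.
By~(a) we can couple~$w^j$ and~$w^{j+1}$ such that $\alpha'(c^j)=-\alpha(c^{j+1})$ fails with probability at most $2e^{-L/4}$.
Join these couplings to a Markov chain.
By~(a) and~(b), the event $-\alpha(c^1)\in\cR$ has probability at least $m^{-2}-e^{-L/4}$, which exceeds $2me^{-L/4}$ for large~$m$.
Hence for some outcome $(c^1,\ldots,c^m)$ is a path that starts in~$\cR$.
Prefixing it gives a path of length $rm+m^2$ that starts at~$0$.

Since~$H_0$ has rank~$r$, this path extends to a power series~$c$ with $cH\T=0$.
Then $c=uG$ for a power series~$u$, where~$G$ is an encoder of $\cC(H)$ as in Section~\ref{S-Prelim}.
Truncating~$u$ yields a codeword of length at most $2rm+m^2$ that begins with our path.
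By~\eqref{e-dw}, every word of length $2rm+m^2$ is thus within $nm^2(\Delta+O(m^{-2/3}))+O(m)$ of a codeword of that length.
Adding shifts of such codewords proves Theorem~\ref{T-cover}.

\section{Proof of Theorem~\ref{T-second}}\label{S-Second}

The lower bound is a special case of Theorem~\ref{T-vary}(a), which will be proved in Section~\ref{S-Vary}.
For the upper bound fix $\eta\in(0,1)$, let $m=\ell^2$ with $4\mid\ell$, and put $L:=(1-\eta)\ln N$.
Let~$H$ be uniform.
In this section a {\em constant\/} depends only on $\F$, $d$, and~$R$, and in particular not on~$n$.
The length~$n$ will be large and fixed, and $o(1)$ refers to $m\to\infty$.

Let $\wt'(c):=\sum_t\min_{a\in\F}\wt(c_t-(a,\ldots,a))$, so that $\wt'\leq\wt$.
A word of length~$j$ is {\em sparse\/} if $\wt'(c)\leq\gamma nj$.
The number of sparse words is at most~$q^j$ times the volume of a Hamming ball of radius $\gamma nj$.
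We choose the constant $\gamma>0$ such that, for large~$n$ and all~$j$, this number is at most $q^{\omega nj}$, where $\omega:=\min\{R,1-R\}/8$.
A {\em block\/} is a word of length $b:=\lceil2/R\rceil m$.
It is {\em light\/} if $\wt'(c)\leq\gamma nm/2$ and {\em heavy\/} otherwise.

We first show that light paths pass through the zero state, in both trellises.

\begin{proposition}\label{P-light}
For large~$n$ the following holds with probability at least $9/10$.
\begin{enumerate}
\item[(a)] Every path~$c$ of length~$2b$ with $\wt'(c)\leq\gamma nm$ is in state~$0$ at time~$b$. The only light block leading from~$0$ to~$0$ is the zero block.
\item[(b)] Every $y\in(\F^r)^{2b+m}$ with $\wt'(v(y))\leq\gamma nm$ is in state~$0$ at time~$b$.
\end{enumerate}
\end{proposition}
\begin{proof}
We list five kinds of objects, each with a bound on the probability that one exists. The bounds follow from Remark~\ref{R-random}(i) and~(ii).
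\begin{enumerate}
\item[(1)] A word of some order $j\geq1$ whose first~$j$ vectors form a sparse word and whose first~$j$ windows have image zero: $\sum_{j\geq1}q^{(1+\omega n-r)j}$.
\item[(2)] A sparse word of length~$2m$ whose~$m$ windows are independent and have image zero: $q^{(2\omega n-r)m}$.
\item[(3)] A sequence~$y$ of some order $j\geq1$ with $(v_0,\ldots,v_{j-1})$ sparse: $\sum_{j\geq1}q^{(1+\omega n-k)j}$.
\item[(4)] A sequence $y\in(\F^r)^{b+m}$ with independent windows and $v(y)$ sparse: $q^{rm+(\omega n-k)b}$.
\item[(5)] A sequence $y\in(\F^r)^{2m}$ with first nonzero vector~$y_m$ and $v(y)$ sparse: $q^{(\omega n-k)m}$.
\end{enumerate}
In~(5) the windows are independent because their first nonzero vectors are at different positions.
For large~$n$ the bounds sum to less than $1/10$. Assume that none of these objects exists.

Any word of length~$2b$ with $\wt'\leq\gamma nm$ has a time $t_0<m$ such that all segments starting at~$t_0$ are sparse.
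Otherwise consecutive non-sparse segments would cover $[0,m)$, and the weight would be too large.

(a) All windows of a path have image zero.
Applying~(1) and~(2) at~$t_0$ gives $\bar c_{t_0}=0$.
Suppose that the next nonzero vector occurs at a time $t_1\leq2b-m$.
Then $(c_{t_1-m},\ldots,c_{t_1+m-1})$ is an object of kind~(2), a contradiction.
So~$c$ vanishes on $[m,2b-m]$, which contains $[b-m,b)$.
For the second claim, extend the block by zeros on both sides and apply the same argument to its first nonzero vector.

(b) Choose~$t_0$ for the word $v(y)$.
By~(3) and~(4) we have $\bar y_{t_0}=0$, and by~(5) the sequence~$y$ then vanishes on $[m,2b]$.
\end{proof}

Put $\kappa:=\exp(L^{1/3})$.
The uniform distribution on a tame type is at most~$\kappa p$, and $p\leq\kappa q^{-r\ell}$ on such a type.
Let $F_{\tau,\tau'}$ be the law of the difference of independent uniform elements of tame types~$\tau$ and~$\tau'$. It follows that
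\begin{equation}\label{e-cell}
   F_{\tau,\tau'}(c)\leq\kappa^2\sum_wp(w)p(w-c)\quad\text{and}\quad
   F_{\tau,\tau'}(c)\leq\kappa^3q^{-r\ell}\beta^{\wt(c)},
\end{equation}
where $\beta:=\max_{a\neq0}\sum_{a'\in\F}\sqrt{p(a')p(a'-a)}$.
We have $\beta<1$ since~$p$ has a unique maximum.

A {\em heavy (light) block function\/} is a tensor product of $b/\ell$ laws $F_{\tau,\tau'}$, multiplied by the indicator of the heavy (light) blocks.
There are $N^{o(1)}$ block functions. Notice also that $\kappa^{O(\ell)}=N^{o(1)}$.
For a matrix~$M$ let $\|M\|$ be the largest absolute row or column sum. This norm is submultiplicative.

\begin{proposition}\label{P-norm}
There exists $K=N^{o(1)}$ such that, with probability at least $9/10$, all block functions satisfy $\|\Lambda[F]\|\leq K$.
\end{proposition}
\begin{proof}
Form a random word of length~$m$ by choosing, independently in each cell, a uniform tame type and a uniform element of it.
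Let~$F^*$ be the law of the difference of two independent such words.
Every block function is at most $N^{o(1)}(F^*)^{\otimes b/m}$, so it suffices to bound $\|\Lambda[F^*]\|$.
By Corollary~\ref{C-rows} only the zero row and the zero column matter.
By Remark~\ref{R-random}(iii), the sum of the zero row has mean at most
\[
   \sum_{t=0}^mq^{rt}F^*\{c\mid c_0=\ldots=c_{t-1}=0\}\leq(m+1)q^{r\ell}\kappa^{2\ell}=N^{o(1)}.
\]
The same bound holds for the zero column. Now use Markov's inequality.
\end{proof}

Let~$\ee$ be the unit vector of the zero state and~$\one$ the all-one vector. Put
\[
   \Pi:=N^{-1}\one\T\one=\cH\,\ee\T\ee\,\cH^{-1},\qquad\Pib:=I-\Pi.
\]
By Proposition~\ref{P-MacW}, a factor~$\Pib$ between two adjacency matrices removes exactly those dual sequences that are in the zero state at that time.
The next proposition is the main step.

\begin{proposition}\label{P-main}
There is a constant $J\geq2$ such that, for large~$n$, the following holds with probability at least $9/10-o(1)$.
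Let $F_1,\ldots,F_J$ be any block functions and $\Lambda_i:=\Lambda[F_i]$.
\begin{enumerate}
\item[(a)] For $1\leq j\leq J$, the number $N^{-1}\one\Lambda_1\Pib\Lambda_2\cdots\Pib\Lambda_j\one\T$ is within $N^{-1/8}$ of $\sum_cF_1(c)$ if $j=1$, and within $N^{-1/8}$ of~$0$ if $j>1$.
\item[(b)] If no three consecutive~$F_i$ are light, then $\|\Lambda_1\Pib\Lambda_2\cdots\Pib\Lambda_J\|\leq N^{-2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $j\leq J$, $T:=jb$, and $F:=F_1\otimes\cdots\otimes F_j$.
By Proposition~\ref{P-MacW},
\begin{equation}\label{e-dual}
   \big(\cH^{-1}\Lambda_1\Pib\cdots\Pib\Lambda_j\cH\big)_{Y,Y'}=\sum_y\widehat F(v(y)),
\end{equation}
where~$y$ runs through the sequences from~$Y$ to~$Y'$ whose states at the times $b,\ldots,(j-1)b$ are nonzero.
This set does not depend on~$H$.

We begin with a second moment formula. For any fixed set~$\cY$ of sequences, orthogonality of characters gives
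\begin{equation}\label{e-moment}
   \E_H\Big|\sum_{y\in\cY}\widehat F(v(y))\Big|^2=\sum_{y,y'\in\cY}P(y,y'),
\end{equation}
where $P(y,y')$ is defined as follows.
Let $z^1,\ldots,z^r$ be the scalar components of the concatenation $(y,-y')$.
For words $c,c'$ of length~$T$, let~$\tilde c$ carry~$c$ on $[0,T)$ and~$c'$ on $[T+m,2T+m)$.
Extend all these sequences to~$\mathbb Z$ by zeros.
Then $P(y,y')$ is the sum of $F(c)F(c')$ over the pairs satisfying
\begin{equation}\label{e-constraints}
   \sum_tz^\nu_{t+i}\,\tilde c_t=0\quad\text{for }1\leq\nu\leq r\text{ and }0\leq i\leq m.
\end{equation}

Next we sort the pairs $(y,y')$ by a subspace~$W$.
Start with $W=0$ and go through $\nu=1,\ldots,r$.
Whenever the $m/4$ shifts $t\mapsto z^\nu_{t+i}$, $0\leq i<m/4$, are linearly independent modulo~$W$, add them to~$W$.
This happens at most $4(2T+3m)/m$ times, and the components used determine~$W$.
So at most $q^{Cm}$ spaces occur, where~$C$ depends only on~$J$ and~$R$.
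Once~$J$ is fixed, we take~$n$ so large that $q^{Cm}\leq N^{1/8}$.
Every~$z^\nu$ is mapped into~$W$ by some nonzero polynomial of degree less than $m/4$ in the shift, and such a polynomial is injective on finitely supported sequences.
Hence at most $N^{1/4}q^{r\dim W}$ pairs belong to a given~$W$. Moreover, $W\neq0$ unless $y=y'=0$.

The last nonzero positions of the nonzero elements of~$W$ form a set of $\dim W$ integers.
Let~$\cI$ be the union of the integer intervals $[t-3m/4,t]$ over all~$t$ in this set.
If~$\cI$ consists of~$s$ maximal intervals, then
\[
   |\cI|\geq\dim W+3ms/4.
\]
By~\eqref{e-constraints}, each~$\tilde c_t$ with $t\in\cI$ is determined by the earlier vectors of~$\tilde c$.
Let~$f$ be the number of points of~$\cI$ outside the two ranges carrying~$c$ and~$c'$.
Since $\cI\subseteq(-m,2T+2m)$, we have $f\leq3m$, and~$s$ is bounded independently of~$m$.
All but $O(\ell)$ of the remaining points of~$\cI$ lie in cells contained in~$\cI$.
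On these cells we use the second bound in~\eqref{e-cell}.
The other cells determine the pair $(c,c')$, and their laws sum to~$1$.
If~$\cI$ contains~$a$ blocks that carry a heavy block function, we obtain
$P(y,y')\leq N^{o(1)}q^{-r(|\cI|-f)}\beta^{a\gamma nm/2}$. Therefore
\begin{equation}\label{e-W}
   \sum_{(y,y')\text{ belonging to }W}P(y,y')\leq N^{1/4-3s/4+f/m+o(1)}\,\beta^{a\gamma nm/2}.
\end{equation}

(a) The number in question is~\eqref{e-dual} with $Y=Y'=0$.
The sequence $y=0$ occurs only for $j=1$ and then contributes $\sum_cF_1(c)$.
Let~$\cY$ consist of the other sequences.
They vanish at their first~$m$ and last~$m$ positions, so all shifts in~\eqref{e-constraints} are supported in the two ranges.
Thus $f=0$ and $s\geq1$, and~\eqref{e-moment} is at most $N^{1/8-1/2+o(1)}$.
The sum over~$\cY$ therefore exceeds $N^{-1/8}$ in absolute value with probability at most $N^{-1/8+o(1)}$.
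A union bound over the block functions proves~(a).

(b) Now $j=J$. Choose an integer constant~$a_0$ with $\beta^{a_0\gamma/2}\leq q^{-20}$, and put $A:=30(6a_0+8)b/m$.
This constant does not depend on~$J$.
Suppose that $\dim W\geq Am$.
Then either $s\geq30$, or~$\cI$ contains an interval of length $(6a_0+8)b$.
In the second case~$\cI$ contains $3a_0$ consecutive blocks of one range, and so $a\geq a_0$.
In both cases~\eqref{e-W} is at most $N^{-16}$.

Call~$y$ {\em exceptional\/} if $\dim W<Am$ for some pair $(y,y')$.
There are at most $N^{A+1}$ exceptional sequences.
The part of~\eqref{e-dual} that comes from the other sequences has second moment at most $N^{-15}$.
With probability $1-o(1)$ it is at most $N^{-5}$ in absolute value for all $Y,Y'$ and all admissible block functions.

We estimate the exceptional terms one by one.
Let~$v$ be a word. In each vector~$v_t$ choose a maximal family of disjoint pairs of coordinates with different entries.
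The unpaired entries of~$v_t$ are all equal, so there are at least $\wt'(v)/2$ pairs in total.
The function~$F$ is invariant under swapping the two coordinates of any pair.
Averaging over these swaps, and then using the first bound in~\eqref{e-cell}, we get
\[
  |\widehat F(v)|\leq\sum_cF(c)\prod_{\{i,i'\}}\frac{\big|1+\chi\big((v_i-v_{i'})(c_{i'}-c_i)\big)\big|}{2}
  \leq N^{o(1)}\theta^{\wt'(v)/2},
\]
where $i,i'$ index single symbols.
Here~$\theta$ is the largest mean of a factor when~$c_i$ and~$c_{i'}$ are independent differences of two $p$-distributed symbols.
It is a constant less than~$1$ because~$p$ has full support.

Choose an even~$J$ with $\theta^{\gamma J/4}\leq q^{-A-7}$, and assume the conclusion of Proposition~\ref{P-light}.
Part~(b) of that proposition, applied to $J/2$ disjoint pairs of blocks, gives $\wt'(v(y))\geq\gamma nmJ/2$ for every~$y$ in~\eqref{e-dual}.
So the exceptional sequences contribute at most $N^{A+1}N^{-A-7+o(1)}\leq N^{-5}$.
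All entries in~\eqref{e-dual} are thus at most $2N^{-5}$ in absolute value.
After conjugation with~$\cH$ they are at most $2N^{-4}$, and~(b) follows.
\end{proof}

The matrix~$H_0$ has rank~$r$ with probability at least~$1/2$.
For large~$m$ we can therefore fix an~$H$ with this property for which the conclusions of Propositions~\ref{P-light}--\ref{P-main} hold.
Put $u_0:=\ee$, $u_0':=\ee\T$, $u_1:=N^{-1}\one$, and $u_1':=\one\T$, so that $u_0'u_0=\ee\T\ee$ and $u_1'u_1=\Pi$.
A {\em piece\/} is a sequence $F_1,\ldots,F_j$ of block functions without two adjacent light ones. For $a,a'\in\{0,1\}$ its value is
\[
   \psi_{aa'}:=u_a\,\Lambda[F_1]\,\Pib\,\Lambda[F_2]\cdots\Pib\,\Lambda[F_j]\,u'_{a'}.
\]

\begin{corollary}\label{C-pieces}\
\begin{enumerate}
\item[(a)] Every piece satisfies $|\psi_{aa'}|\leq(2K)^jN^{-2\lfloor j/J\rfloor}$ and $|\psi_{10}|\leq(2K)^j/N$.
\item[(b)] A single light block function has $\psi_{00}=q^{rb}F_1(0)$.
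\item[(c)] Every other piece with $j<J$ has $|\psi_{00}|\leq N^{-1/J+o(1)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Use $\|\Pib\|\leq2$, $|u_aMu'_{a'}|\leq\|M\|$, and $|u_1Mu_0'|\leq\|M\|/N$ along with Propositions~\ref{P-norm} and~\ref{P-main}(b).

(b) This is the second claim of Proposition~\ref{P-light}(a).

(c) We have $|(M\Pi M')_{0,0}|\leq\|M\|\,\|M'\|/N$.
Hence inserting or deleting the factors~$\Pib$ in a product of boundedly many $\Lambda[F_i]$ changes the $(0,0)$ entry by at most $N^{-1+o(1)}$.
Let $M:=\Lambda[F_1]\cdots\Lambda[F_j]$. This matrix is nonnegative, so $(M_{0,0})^J\leq(M^J)_{0,0}$.
The piece contains a heavy function, and so its $J$-fold repetition has no three consecutive light ones.
Proposition~\ref{P-main}(b) now gives $(M^J)_{0,0}\leq N^{-1+o(1)}$, and~(c) follows.
\end{proof}

It remains to pass to long words.
Let~$w$ and~$w'$ be independent noise words of length $T=Bb$ started at height~$1$, and put
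\[
   Z:=q^{rT}\Pr[wH\T=w'H\T].
\]

\begin{proposition}\label{P-Z}
Let $\zeta:=\min\{\eta/4,\,1/(2J),\,1/9\}$. For large~$m$ and all~$B$ we have $Z\leq N(1+N^{-\zeta})^B$.
\end{proposition}
\begin{proof}
Given the types of all cells of~$w$ and~$w'$, the law of $w-w'$ is a tensor product of laws $F_{\tau,\tau'}$.
Split each of the~$B$ blocks into its heavy and its light part.
Then~$Z$ is the mean over the types of the sum of $(\Lambda[F_1]\cdots\Lambda[F_B])_{0,0}$ over all $2^B$ labelings.
By Proposition~\ref{P-light}(a) we may insert $u_0'u_0$ between any two adjacent light functions.
At every other boundary we insert $I=u_1'u_1+\Pib$ and expand.
Each resulting term cuts the blocks into pieces and marks the cuts by~$0$ or~$1$, with~$0$ at both ends.
The term is the product of the values $\psi_{aa'}$ of its pieces.
We bound~$Z$ by summing the absolute values over all such marked cuttings.

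Let~$h_i$ be the height of~$w$ after~$i$ blocks. It is a function of the types.
Put $\Phi_i(0):=\varphi(h_i)$ and $\Phi_i(1):=N^{-\eta/2}$.
We claim that for $a\in\{0,1\}$, given the types in the first~$i$ blocks,
\begin{equation}\label{e-step}
   \E\sum|\psi_{aa'}|\,\frac{\Phi_{i+j}(a')}{\Phi_i(a)}\leq1+N^{-\zeta}.
\end{equation}
The sum runs over~$j$, over~$a'$, and over the labelings that make blocks $i+1,\ldots,i+j$ a piece.
We use Corollary~\ref{C-pieces} and $1\leq\varphi\leq N^{1-\eta+o(1)}$.
\begin{itemize}
\item The pieces with $j\geq J$ contribute at most $\sum_{j\geq J}(4K)^jN^{1-2\lfloor j/J\rfloor}\leq N^{-1+o(1)}$. From now on let $j<J$.
\item The terms with $a\neq a'$ contribute at most $N^{-\eta/2+o(1)}$.
\item For $a=a'=1$, Proposition~\ref{P-main}(a) gives at most $1+2^JN^{-1/8}$, since the masses of the heavy and the light part of a block add up to~$1$.
\item For $a=a'=0$, the single light block contributes $\sum_xq^{rb}\Pr(x)\Pr'(x)\varphi(h_{i+1})/\varphi(h_i)$. Here $\Pr$ and $\Pr'$ are the conditional laws of the next blocks of~$w$ and~$w'$, and~$h_{i+1}$ is the height reached by~$x$. By~\eqref{e-prob} this is at most~$1$. The other pieces contribute at most $N^{-1/J+o(1)}$, because the height changes by only $O(\ell L^{1/3})=o(L)$ within~$J$ blocks.
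\end{itemize}
This proves~\eqref{e-step}.
By backward induction on~$i$, the conditional mean of the sum over all marked cuttings of blocks $i+1,\ldots,B$ that start with the mark~$a$ is at most $(1+N^{-\zeta})^{B-i}\Phi_i(a)$.
Finally, $\Phi_0(0)\leq N$.
\end{proof}

Now we can finish the proof of Theorem~\ref{T-second}.
By Cauchy--Schwarz, $wH\T$ takes at least $q^{rT}/Z$ values.
The linear map $x\mapsto xH\T$ on words of length~$T$ takes at most $q^{rT}N$ values.
So a fraction at least $1/(NZ)$ of all words~$x$ differ from a codeword by a noise word.
For these words, $\dist(x,\cC_T)$ is bounded as in~\eqref{e-dist}.

Changing one symbol of~$x$ changes $\dist(x,\cC_T)$ by at most $d_{\max}:=\max_ad(a)$.
McDiarmid's inequality~\cite{McD89} thus gives $\Pr[\dist\leq\E\dist-t]\leq\exp(-2t^2/(nTd_{\max}^2))$ for $t\geq0$.
Hence $\E\dist$ exceeds the bound in~\eqref{e-dist} by at most $d_{\max}\sqrt{nT\ln(NZ)}$.
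Letting $B\to\infty$ and using Proposition~\ref{P-Z}, we arrive at
\[
   \bar\rho(\cC(H))\leq\Delta+\frac{1+\eta}{(1-\eta)^2}\cdot\frac{\Gamma}{\ln^2N}+d_{\max}N^{-\zeta/2}.
\]
Given~$\delta$, take the largest multiple~$\ell$ of~$4$ with $r\ell^2\leq\delta$.
Then $\ln N=(1-o(1))\delta\ln q$.
The requirements on~$n$ did not involve~$\eta$, so we may let $\eta\to0$. This proves Theorem~\ref{T-second}.

\section{Time-Varying Codes}\label{S-Vary}

In this section we will prove Theorem~\ref{T-vary}.
The lower bound comes from the fact that every segment of a closest codeword is itself optimal between its two end states.

\begin{proof}[Proof of Theorem~\ref{T-vary}(a)]
For a word~$x$ let $u(x)$ be the lexicographically first input whose output~$c$ minimizes $d(x-c)$, and put $w(x):=x-c$.
Now consider an arbitrary pair $(u,w)$, and let~$x$ be the output of~$u$ plus~$w$.
Call a segment of $(u,w)$ {\em optimal\/} if its input is the lexicographically first one that minimizes the distance to~$x$ on this segment, among the inputs joining the same two states.
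All segments of $(u(x),w(x))$ are optimal.

Let~$P$ be the law under which~$u$ is uniform and~$w$ is independent of~$u$ with law~$p$.
By~\eqref{e-p}, a given segment of length~$j$ has probability $q^{-nj}e^{-\xi(w)}$.
For a given starting time and state there are at most $Nq^{nj}$ optimal segments, since each is determined by~$x$ and its final state.
Hence
\begin{equation}\label{e-rise}
   P[\text{the segment is optimal and has }\xi\geq L]\leq Ne^{-L}.
\end{equation}

Put $L:=\ln N+5\ln\ln N$.
Fix $\vartheta\in(0,\pi)$, $a:=\vartheta\tan(\vartheta/2)$, and $\tau>2a/\vartheta^2$.
Cut the time axis into intervals of length $t_0:=\lfloor\tau L^2/(nV)\rfloor$.
For one interval consider $\E_P[e^{a\xi(w)/L};\text{ all its segments are optimal}]$.
Let~$\mu$ be the supremum of this quantity over all codes with at most~$N$ states, all intervals, and all starting states.
By~\eqref{e-rise}, the probability that the interval contains an optimal segment with $\xi\geq L$ is at most $t_0^2Ne^{-L}=o(1)$.
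Moreover, $\E_Pe^{2a\xi(w)/L}$ stays bounded.
Donsker's theorem therefore gives
\[
   \limsup_{N\to\infty}\mu\leq\E\big[e^{aB_\tau};\ B_t-M_t\leq1\text{ for all }t\leq\tau\big],
\]
where~$B$ is standard Brownian motion and $M_t:=\min_{s\leq t}B_s$.

The function $f(y):=\cos(\vartheta(y-\frac12))$ satisfies $f''=-\vartheta^2f$ and $f'(0)=af(0)$, and $f\geq f(0)>0$ on $[0,1]$.
By It\^o's formula, $f(B_t-M_t)\exp(aM_t+\vartheta^2t/2)$ is a martingale; such martingales go back to Kennedy~\cite{Ke76}.
Stop it when $B-M$ exceeds~$1$, and use $B_\tau\leq M_\tau+1$ on the event above.
This yields $\limsup\mu\leq\exp(a-\vartheta^2\tau/2)<1$.

Let~$T$ be a multiple of~$t_0$.
The map $x\mapsto(u(x),w(x))$ is injective. Conditioning interval by interval, we get
\[
   \E_x\,e^{-(1-a/L)\xi(w(x))}=\sum_xP(u(x),w(x))\,e^{a\xi(w(x))/L}\leq\mu^{T/t_0}.
\]
Jensen's inequality gives $\E_x\xi(w(x))\geq(T/t_0)\ln(1/\mu)$ for large~$N$.
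Since $\xi(w(x))=\lambda(\dist(x,\cC_T)-nT\Delta)$, we conclude that
\[
   \bar\rho-\Delta\geq\frac{V}{\lambda L^2}\Big(\frac{\vartheta^2}{2}-\frac a\tau-o(1)\Big).
\]
Now let $\tau\to\infty$ and then $\vartheta\to\pi$.
\end{proof}

For part~(b) we can draw new coefficients at every time step, and the argument of Proposition~\ref{P-Z} becomes much shorter.

\begin{proof}[Proof of Theorem~\ref{T-vary}(b)]
Fix $\eta\in(0,1)$. Put $\nu:=\lfloor(1-\eta)\log_qN\rfloor$, $L:=(1-\eta)\nu\ln q$, $\ell:=1$, and $T:=\lfloor L^4\rfloor$.
For each $t<T$ choose an independent uniform linear map $\F^\nu\times\F^k\to\F^\nu\times\F^n$.
Let~$c$ be the output of a uniform input, and let $w,w'$ be independent noise words started at height~$1$.
For a fixed code put $Z:=q^{nT}\Pr[w-w'=c]$.
By linearity, $Zq^{-nT}$ is the collision probability of $c+w$.
So the support~$\mathcal A$ of $c+w$ has density at least $1/Z$.

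Let $\Phi_t:=\varphi(h_t)$ if the state at time~$t$ is zero, where~$h_t$ is the height of~$w$, and let $\Phi_t:=L^{-4}$ otherwise.
Averaging also over the code, put
\[
   Z_t:=q^{nt}\,\E[\Phi_t;\ w_i-w_i'=c_i\text{ for all }i<t].
\]
Condition on the past at time~$t$.
If the state is zero, the input is zero with probability $q^{-k}$, and by Proposition~\ref{P-noise} this case contributes at most $\varphi(h_t)$ to the next step.
In all other cases the next state and the output are uniform, and they contribute at most $L^{-4}+L^2e^Lq^{-\nu}\leq L^{-4}(1+L^{-4})$.
Thus $Z_{t+1}\leq(1+2L^{-4})Z_t$, and some code has $Z\leq L^4Z_T\leq e^3L^6$.

We now enlarge the code as in~\cite{Co83}.
For a uniform word~$g$, the mean density of the complement of $\mathcal A\cup(\mathcal A+g)$ is the square of that of the complement of~$\mathcal A$.
Hence there are $s=O(\ln L)$ words $g_1,\ldots,g_s$ such that $\mathcal A+\operatorname{span}(g_1,\ldots,g_s)$ contains every word of length~$T$.

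Define an encoder of period $s+T$ as follows.
During the first~$s$ steps it outputs zero and stores one input symbol~$a_i$ per step.
It then runs the chosen code, adds $\sum a_ig_i$ to the output, and finally resets its state.
It has $q^{\nu+s}\leq N$ states.
By~\eqref{e-dist} it satisfies $\rho\leq\Delta+(1+\eta)\Gamma L^{-2}+O(L^{-3})$.
Letting $\eta\to0$ completes the proof.
\end{proof}

\section*{Conclusion}
Time-invariant convolutional codes of every length and dimension approach the sphere-covering bound.
For large fixed length their average distance has the same second-order term as the best trellis codes.
Two cases are not settled here.
We have not proved Theorem~\ref{T-second} for small lengths such as $n=2$.
For the covering radius of time-invariant codes, our results only place the optimal excess between the orders $\delta^{-2}$ and $\delta^{-2/3}$.

\section*{Appendix A}

\begin{proof}[Proof of Proposition~\ref{P-noise}]
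There are at most $(n\ell+1)^q$ types.
Together with Hoeffding's inequality, this shows that the words of non-tame type have total mass $O(L^{-4})$ under~$p$.
Write $\sum'$ for sums over the words of tame type, and put
\[
   M(z):={\sum_w}'p(w)e^{z(\xi(w)-n\ell\varepsilon)}.
\]
For complex~$z$ with $|z|\leq4/L$, Taylor expansion for a single symbol gives
$M(z)=\exp\big(n\ell(Vz^2/2+E(z))\big)$, where~$E$ is continuous and $E(z)=O(L^{-3})$.
Put $\vartheta:=\pi/L$.
By the intermediate value theorem there is a real $\alpha=O(L^{-2})$ with $V\alpha\vartheta+\operatorname{Im}E(\alpha+i\vartheta)=0$.
Then $M(\alpha+i\vartheta)$ is real, and for large~$L$
\[
   M(\alpha+i\vartheta)=\exp\big(-n\ell(V\vartheta^2/2+O(L^{-3}))\big)\geq e^{-n\ell\varepsilon}.
\]

Let $g(h):=e^{\alpha h}\sin\vartheta h$ on $(0,L)$ and $g:=0$ elsewhere, and put $g^*(h):=\sum'_wp(w)g(h^w)$.
On $(-L,2L)$ we have $g(h)\geq e^{\alpha h}\sin\vartheta h$, and words of tame type change the height by at most $2L^{1/3}$.
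Therefore
\[
   g^*(h)\geq\operatorname{Im}\big(e^{(\alpha+i\vartheta)h}M(\alpha+i\vartheta)\big)\geq e^{-n\ell\varepsilon}g(h)\quad\text{for }h\in(0,L).
\]

For large~$L$ we have $g^*\leq2$.
The function~$\xi$ on~$\F$ is nonconstant with mean zero.
So there is a $c_0>0$, independent of~$\ell$, such that each of the events $\xi(w)\geq c_0$ and $\xi(w)\leq-c_0$ has mass at least~$c_0$.
This is clear for each single~$\ell$, and for large~$\ell$ it follows from the central limit theorem.
Using the first event for $h\leq L/2$ and the second for $h>L/2$, we obtain $g^*(h)\geq c_1/L$ with some $c_1>0$.

Now define $\varphi(h):=2e^h/g^*(h)$, and let $Q_h(w):=p(w)g(h^w)/g^*(h)$ on words of tame type and $Q_h(w):=0$ elsewhere.
Then $e^h\leq\varphi(h)\leq L^2e^h$.
The value $Q_h(w)$ depends only on the type of~$w$, and it vanishes unless $h^w\in(0,L)$.
Finally, by~\eqref{e-p},
\[
   q^{r\ell}Q_h(w)\varphi(h^w)=\varphi(h)\,e^{-n\ell\varepsilon}\,\frac{g(h^w)}{g^*(h^w)}\leq\varphi(h).\qedhere
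\]
\end{proof}

\end{document}
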